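\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\Cm}{\mathrm{Cm}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\tri}[1]{\langle #1\rangle}

\begin{document}

\title{Herds, flocks and matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Booker--Street theorem that the coend of a strong flockular functor is a herd. One matrix calculation, read in its two directions, yields this theorem and their theorem on herd comodules.
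\end{abstract}

\section{Introduction}

We begin by placing the two theorems treated here, and our way of proving them, among their predecessors.

The operation $xy^{-1}z$ of a group makes no mention of the unit. Likewise the operation $L\ot M^*\ot N$ on its representations makes no mention of the trivial representation. Sets with an operation of the first kind go back to Pr\"ufer \cite{Prufer} and Baer \cite{Baer}. Their linear counterparts are the quantum torsors of \cite{Grunspan}, the quantum heaps of \cite{Skoda} and, for coalgebras, the Hopf heaps of \cite{BH}. \v{S}koda \cite{Skoda} observed that the representations of a quantum heap have an operation of the second kind.

Booker and Street \cite{BS} call the two structures \emph{herds} and \emph{flocks}. Their main result \cite[Theorem 9]{BS} reconstructs a herd from a flock with a fibre functor. Its companion \cite[Theorem 8]{BS} makes the dualizable comodules over a herd into a flock. Their proofs, the only ones known to us, are two separate series of string-diagram calculations. The reconstruction passes through the dual of $L\ot M^*\ot N$, and so through a double dual and the duals of the structure morphisms.

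Our proof rests on the observation that the two theorems are the two directions of one equivalence. A herd axiom, applied to the entries of a suitable matrix, says exactly that a piece of the flock structure lifts to comodules. If the axiom holds, the structure lifts. If the structure lifts and the matrix is universal, the matrix cancels and the axiom holds. No double duals appear in this calculation, and neither does the constraint $\rho$ of the fibre functor.

Section 2 recalls the definitions; no result of \cite{BS} is used. Section 3 treats coactions as matrices with non-commuting entries, a device of quantum group theory \cite{Manin}, \cite{Woronowicz}, with a braided form in \cite{MajidLin}. The equivalence is proved in Section 4 and gives the comodule theorem at once.

Section 5 deduces the main theorem. Defining operations by a universal coaction, and checking axioms by cancelling it, is the established method for Hopf algebras: see \cite{Ulbrich}, \cite{JS}, \cite{Schauenburg}, \cite{MajidBr}, \cite{Pareigis}. Bichon \cite{Bichon} applied Tannaka duality to torsors in the form of Hopf--Galois systems. What we add is the equivalence of Section 4 and the resulting economy.

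Like \cite{BS}, we need the Fubini theorem for coends to define the ternary operation. The Appendix proves the form required, without assuming that the braiding is a symmetry.

\section{Recollections on herds and flocks}

Let $\V$ be a monoidal category with braiding $c$, written as if strict. The tensor product of two comonoids has comultiplication $(1\ot c\ot1)\circ(\delta\ot\delta)$. The opposite $E^\circ$ of a comonoid $E$ has comultiplication $c\circ\delta$.

\begin{definition}
A \emph{herd} is a comonoid $E$ with a morphism $q:E\ot E^\circ\ot E\to E$ such that
\begin{gather}
\delta\circ q=(q\ot q)\circ\delta,\qquad \varepsilon\circ q=\varepsilon,\label{h1}\\
q\circ(q\ot1\ot1)=q\circ(1\ot1\ot q),\label{h2}\\
q\circ(1\ot\delta)=1\ot\varepsilon,\label{h3}\\
q\circ(\delta\ot1)=\varepsilon\ot1.\label{h4}
\end{gather}
\end{definition}

Whenever $\V$-categories occur, we assume that $\V$ is closed and has equalizers. This includes the symmetric bases of \cite{Kelly}, over which enriched flocks are defined in \cite{BS}.

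\begin{definition}
A \emph{$\V$-flock} is a $\V$-category $\A$ with a $\V$-functor $Q:\A\ot\A^{\mathrm{op}}\ot\A\to\A$ and $\V$-natural families
\begin{gather*}
\phi:Q(Q(A,B,C),D,G)\xrightarrow{\ \cong\ }Q(A,B,Q(C,D,G)),\\
\alpha:Q(A,B,B)\to A,\qquad \beta:B\to Q(A,A,B).
\end{gather*}
These satisfy the pentagon for $\phi$, the equation $Q(\alpha,1,1)\circ\phi^{-1}\circ Q(1,1,\beta)=1$, and the equation $\alpha\circ\beta=1_A$ through $Q(A,A,A)$.
\end{definition}

Let $\V_f$ be the $\V$-category of objects $M$ of $\V$ having a dual, with $\ev:M^*\ot M\to I$ and $\coev:I\to M\ot M^*$. The snake identities make it a flock with
\[
Q(L,M,N)=L\ot M^*\ot N,\qquad \phi=1,\qquad \alpha=1\ot\ev,\qquad \beta=\coev\ot1 .
\]
A morphism from $H$ to the hom-object $[M,N]$ amounts to a morphism $a:H\ot M\to N$, which we call an \emph{arrow} from $M$ to $N$ with parameter $H$. The $\V$-functors $-\ot K$, $K\ot-$ and $(-)^*$, from which $Q$ is built, take $a$ to
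\begin{equation}\label{arrows}
a\ot1_K,\qquad K\!\cdot a=(1_K\ot a)\circ(c_{K,H}^{-1}\ot1),\qquad a^\vee=a^*\circ c_{N^*,H}^{-1},
\end{equation}
where $a^*:N^*\ot H\to M^*$ is determined by $\ev\circ(a^*\ot1)=\ev\circ(1\ot a)$. For non-symmetric $\V$ these formulas fix our convention: tensor products and opposites of $\V$-categories are formed with the inverse braiding.

\begin{definition}
A $\V$-functor $F:\A\to\V_f$ is \emph{strong flockular} when it has a $\V$-natural isomorphism $\rho:FA\ot(FB)^*\ot FC\to FQ(A,B,C)$ such that
\begin{equation}\label{flockular}
\begin{gathered}
F\phi\circ\rho\circ(\rho\ot1\ot1)=\rho\circ(1\ot1\ot\rho)\circ\phi,\\
F\alpha\circ\rho=\alpha,\qquad \rho\circ\beta=F\beta .
\end{gathered}
\end{equation}
\end{definition}

\section{Non-commutative matrices}

A \emph{matrix} from $M$ to $N$ with entries in $X$ is a morphism $u:M\to N\ot X$. It is a matrix \emph{on} $M$ if $N=M$. Morphisms of $\V$ are the \emph{scalar} matrices, those with entries in $I$. For $f:X\to X'$, and for a second matrix $v$ with entries in $Y$, put
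\[
f[u]=(1\ot f)\circ u,\qquad uv=(u\ot1)\circ v,\qquad u\bx v=(1\ot c\ot1)\circ(u\ot v).
\]
The product $uv$, when defined, and the Kronecker product $u\bx v$ have entries in $X\ot Y$. Both are associative, and on scalars they reduce to $\circ$ and $\ot$. We use without comment the rules
\[
f[g[u]]=(f\circ g)[u],\qquad f[u]\,g[v]=(f\ot g)[uv],\qquad f[u]\bx g[v]=(f\ot g)[u\bx v].
\]

If $u,u',v,v'$ have entries in $X,X',Y,Y'$, there is an interchange law
\begin{equation}\label{inter}
(u\bx v)(u'\bx v')=(1\ot c_{X',Y}\ot1)[uu'\bx vv'].
\end{equation}
Indeed, if $v$ has target $R$, naturality of $c$ shows that each side is $uu'\ot vv'$ followed by the crossing $c_{X',R}$ and then by the crossings $c_{X,R}$ and $c_{X',Y}$. When $v$ or $u'$ is scalar, \eqref{inter} is the ordinary interchange law.

In particular, the usual consequences of the snake identities hold for expressions containing a single non-scalar matrix. We need two of them. First, a matrix $s$ is determined by either of its \emph{mates}
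\begin{equation}\label{mates}
(1\bx\ev)(s\bx1),\qquad (1\bx s)(\coev\bx1),
\end{equation}
whenever that mate is defined. Second, the \emph{transpose}
\[
u^\T=(\ev\bx1)(1\bx u\bx1)(1\bx\coev)
\]
is a bijection from matrices on $M$ to matrices on $M^*$. It satisfies $1^\T=1$, $f[u]^\T=f[u^\T]$ and
\begin{equation}\label{slide}
\ev(u^\T\bx1)=\ev(1\bx u),\qquad (1\bx u^\T)\coev=(u\bx1)\coev .
\end{equation}

A right coaction of a comonoid is a matrix $u$ on an object such that
\[
\delta[u]=uu,\qquad \varepsilon[u]=1 .
\]
For matrices $s$ on $M$ and $t$ on $N$ with the same object of entries, a morphism $a:M\to N$ \emph{intertwines} $s$ with $t$ if $ta=as$. For coactions this says that $a$ is a comodule morphism. Intertwiners are closed under composites, inverses and $\bx$, and they still intertwine after $f[-]$ is applied to both matrices. More generally, an arrow $a$ with parameter $H$ intertwines $s$ with $t$ if $ta=a(1_H\bx s)$.

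\begin{proposition}\label{coactions}
If $u$ and $v$ are coactions of comonoids $C$ and $D$, then $u\bx v$ is a coaction of $C\ot D$. If $u$ is on an object with a dual, then $u^\T$ is a coaction of $C^\circ$ and
\begin{equation}\label{contract}
\ev(u^\T\bx u)=\ev(\delta[u^\T]\bx1),\qquad (u\bx u^\T)\coev=(1\bx\delta[u^\T])\coev .
\end{equation}
\end{proposition}

\begin{proof}
The counit conditions are clear, and the first claim is \eqref{inter} with $u'=u$ and $v'=v$. By \eqref{inter} and \eqref{slide},
\begin{align*}
\ev(u^\T\bx u)&=\ev(u^\T\bx1)(1\bx u)=\ev(1\bx uu)=\ev(\delta[u^\T]\bx1),\\
(u\bx u^\T)\coev&=(u\bx1)(1\bx u^\T)\coev=(uu\bx1)\coev=(1\bx\delta[u^\T])\coev,\\
\ev(u^\T u^\T\bx1)&=\ev(1\bx u)(u^\T\bx1)=c[\ev(u^\T\bx u)]=\ev((c\circ\delta)[u^\T]\bx1).
\end{align*}
The last line says that $u^\T u^\T$ and $(c\circ\delta)[u^\T]$ have the same mate.
\end{proof}

\section{Comodules and the herd axioms}

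Let $E$ be a comonoid and $q:E^{\ot3}\to E$ any morphism. For coactions $u,v,w$ of $E$ on objects $L,M,N$ with duals, define a matrix on $L\ot M^*\ot N$ by
\[
\tri{u,v,w}=q[u\bx v^\T\bx w].
\]
Written out, this is the composite (6.1) of \cite{BS}. Say that an equation $f=g$ \emph{holds at} a matrix $z$ if $f[z]=g[z]$.

\begin{proposition}\label{key}
For coactions $u,v,w,x,y$ of $E$ on objects with duals:
\begin{itemize}
\item[(a)] \eqref{h1} holds at $u\bx v^\T\bx w$ if and only if $\tri{u,v,w}$ is a coaction;
\item[(b)] \eqref{h2} holds at $u\bx v^\T\bx w\bx x^\T\bx y$ if and only if $\phi=1$ intertwines $\tri{\tri{u,v,w},x,y}$ with $\tri{u,v,\tri{w,x,y}}$;
\item[(c)] \eqref{h3} holds at $u\bx v^\T$ if and only if $\alpha$ intertwines $\tri{u,v,v}$ with $u$;
\item[(d)] \eqref{h4} holds at $u^\T\bx v$ if and only if $\beta$ intertwines $v$ with $\tri{u,u,v}$.
\end{itemize}
\end{proposition}

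\begin{proof}
(a) By Proposition \ref{coactions}, $z=u\bx v^\T\bx w$ is a coaction of $E\ot E^\circ\ot E$. So at $z$ the equations \eqref{h1} read $\delta[q[z]]=q[z]\,q[z]$ and $\varepsilon[q[z]]=1$.

(b) The two sides of \eqref{h2}, applied to the given matrix, are the two iterated brackets.

(c) and (d) By \eqref{contract} and the counit condition,
\begin{align*}
\alpha\tri{u,v,v}&=\alpha\bigl((q\circ(1\ot\delta))[u\bx v^\T]\bx1\bigr),&
u\alpha&=\alpha\bigl((1\ot\varepsilon)[u\bx v^\T]\bx1\bigr),\\
\tri{u,u,v}\beta&=\bigl(1\bx(q\circ(\delta\ot1))[u^\T\bx v]\bigr)\beta,&
\beta v&=\bigl(1\bx(\varepsilon\ot1)[u^\T\bx v]\bigr)\beta .
\end{align*}
Now $\alpha(s\bx1)$ and $(1\bx s)\beta$ are the mates \eqref{mates}, and each determines $s$.
\end{proof}

Write $\Cm_fE$ for the $\V$-category of right $E$-comodules with duals in $\V$. Its hom-objects are the equalizers in $[M,N]$ which classify intertwining arrows.

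\begin{theorem}[{\cite[Theorem 8]{BS}}]\label{comod}
If $E$ is a herd, each $\tri{u,v,w}$ is a coaction, and $\phi$, $\alpha$, $\beta$ are comodule morphisms. These make $\Cm_fE$ a flock whose forgetful $\V$-functor $U$ to $\V_f$ is strong flockular.
\end{theorem}

\begin{proof}
The first sentence is Proposition \ref{key} read from left to right. In each variable $Q$ takes intertwining arrows to intertwining arrows (Proposition \ref{preserve} of the Appendix), so it restricts to the hom-objects of $\Cm_fE$. The equations for functoriality, naturality and coherence are inherited from $\V_f$, since $U$ is monic on hom-objects. Take $\rho=1$.
\end{proof}

\section{Reconstruction of a herd from a flock}

By a \emph{diagram} $M$ we mean a family of objects $M_i$ of $\V_f$ with a collection of arrows between them. A family of matrices $t_i$ on $M_i$, all with entries in $X$, is \emph{natural} if every arrow $a$ of the diagram from $M_i$ to $M_j$ intertwines $t_i$ with $t_j$. For the mates $\kappa_i=\ev(1\bx t_i):M_i^*\ot M_i\to X$, this is the condition
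\begin{equation}\label{wedge}
\kappa_j\circ(1\ot a)=\kappa_i\circ(a^*\ot1).
\end{equation}
A natural family $u$ is \emph{universal} if every natural family is $f[u]$ for a unique $f$. Thus \emph{an equation which holds at every member of a universal family is true}.

The formulas \eqref{arrows} give a dual diagram $M^*$ and, for two diagrams, a product $M\ot N$ with objects $M_i\ot N_k$ and arrows $a\ot1$ and $M_i\cdot b$. If $u$ and $v$ are universal, so are $u^\T$ and $u\bx v$. This is the Fubini theorem (Proposition \ref{fubini} of the Appendix).

Let $F:\A\to\V_f$ be strong flockular, and suppose that the coend
\[
E=\int^A(FA)^*\ot FA
\]
exists. Regard $F$ as the diagram with arrows $\A(A,B)\ot FA\to FB$. Then \eqref{wedge} is the defining relation of the coend, so the coprojections are the mates of a universal family $u_A:FA\to FA\ot E$. The families $u_Au_A$ and $1_{FA}$ are natural, and so define $\delta$ and $\varepsilon$ by
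\begin{equation}\label{comonoid}
\delta[u_A]=u_Au_A,\qquad \varepsilon[u_A]=1 .
\end{equation}
The comonoid axioms hold at each $u_A$, because the product of matrices is associative and unital. Hence $E$ is a comonoid and the $u_A$ are coactions.

By $\V$-naturality, $\rho$ conjugates each arrow of $F\ot F^*\ot F$ into an arrow of $F$ whose parameter is restricted along the effect of $Q$ on hom-objects. So the family $\rho^{-1}u_{Q(A,B,C)}\,\rho$ is natural, and there is a unique $q:E^{\ot3}\to E$ with
\begin{equation}\label{defq}
\tri{u_A,u_B,u_C}=q[u_A\bx u_B^\T\bx u_C]=\rho^{-1}u_{Q(A,B,C)}\,\rho .
\end{equation}

These are the operations of \cite{BS}. The mates of \eqref{comonoid} are its diagram (7.2) and its counit. The mate of $\rho(u_A\bx u_B^\T\bx u_C)\rho^{-1}$ is the coprojection $(FQ(A,B,C))^*\ot FQ(A,B,C)\to E^{\ot3}$ into the triple coend, so that \eqref{defq} becomes its diagram (7.3).

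\begin{theorem}[{\cite[Theorem 9]{BS}}]\label{main}
If $F:\A\to\V_f$ is a strong flockular $\V$-functor whose coend $E$ exists, then \eqref{comonoid} and \eqref{defq} make $E$ a herd.
\end{theorem}

\begin{proof}
By \eqref{defq}, $\rho$ is an invertible intertwiner of $\tri{u_A,u_B,u_C}$ with the coaction $u_{Q(A,B,C)}$. So $\tri{u_A,u_B,u_C}$ is a coaction, and $\rho\ot1\ot1$ and $1\ot1\ot\rho$ are invertible intertwiners of the corresponding brackets. The morphisms $F\phi$, $F\alpha$ and $F\beta$ are intertwiners because $u$ is natural. Hence \eqref{flockular} expresses the $\phi$, $\alpha$ and $\beta$ of $\V_f$ as composites of intertwiners.

Now read Proposition \ref{key} from right to left. The axioms \eqref{h1}--\eqref{h4} hold, respectively, at all members of the families
\[
u\bx u^\T\bx u,\qquad u\bx u^\T\bx u\bx u^\T\bx u,\qquad u\bx u^\T,\qquad u^\T\bx u .
\]
These families are universal, so the axioms are true.
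\end{proof}

\begin{remark}
The proof uses neither the coherence axioms of $\A$ nor the naturality of its $\phi$, $\alpha$ and $\beta$. It also shows that $q$ is the only herd structure on the comonoid $E$ for which $A\mapsto(FA,u_A)$, with $\rho$, is a strong flockular functor to $\Cm_fE$.
\end{remark}

\section{Appendix: Fubini for universal matrices}

Over a symmetric base the two facts below belong to the standard calculus of \cite{Kelly}. Universality of Kronecker powers is the higher representability of \cite{MajidBr} and \cite{Pareigis}. We prove both facts for a braided closed $\V$. Naturality of $c$ gives, for any matrix $w$ on $K$,
\begin{equation}\label{pass}
c_{K,H}\,(w\bx1_H)=(1_H\bx w)\,c_{K,H}.
\end{equation}

\begin{proposition}\label{preserve}
Let $a$ be an arrow from $M$ to $N$, and let $s,t,w$ be matrices on $M,N,K$ in $\V_f$. If $a$ intertwines $s$ with $t$, then $a\ot1$ intertwines $s\bx w$ with $t\bx w$, and $K\!\cdot a$ intertwines $w\bx s$ with $w\bx t$. Moreover $a$ intertwines $s$ with $t$ if and only if $a^\vee$ intertwines $t^\T$ with $s^\T$.
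\end{proposition}

\begin{proof}
For the first sentence, take the Kronecker product of $ta=a(1\bx s)$ with $w$ on either side, and use \eqref{inter} and \eqref{pass}. By \eqref{pass}, the condition on $a^\vee$ is $a^*(t^\T\bx1_H)=s^\T a^*$. Apply $\ev(-\bx1)$ to this equation, and $\ev(1\bx-)$ to $ta=a(1\bx s)$. Both operations are injective, and by \eqref{slide} both produce
\[
\ev(1\bx t)(1\bx a)=\ev(1\bx s)(a^*\bx1).\qedhere
\]
\end{proof}

\begin{proposition}\label{fubini}
If $u$ and $v$ are universal on diagrams $M$ and $N$, with entries in $E$ and $E'$, then $u^\T$ is universal on $M^*$ and $u\bx v$ is universal on $M\ot N$.
\end{proposition}

\begin{proof}
By Proposition \ref{preserve}, transposition is a bijection between the natural families on $M$ and on $M^*$. It commutes with $f[-]$, which settles $u^\T$. The same proposition shows that $u\bx v$ is natural.

Since $\V$ is closed, $-\ot Y$ preserves the colimit defined by \eqref{wedge}. On taking mates, this says:
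\begin{itemize}
\item[$(*)$] a family $r_i:M_i\ot Y\to M_i\ot Z$ with $r_j\circ(a\ot1)=(a\ot1)\circ(1_H\ot r_i)$ for all arrows $a$ of $M$ equals $(1\ot s)\circ(u_i\ot1)$ for a unique $s:E\ot Y\to Z$.
\end{itemize}
Let $t$ be natural on $M\ot N$ with entries in $X$. Applying $(*)$ and absorbing $c_{E,N_k}$, we have
\[
t_{ik}=(1\ot s_k)\circ(u_i\bx1)
\]
for unique $s_k:N_k\ot E\to N_k\ot X$. Take an arrow $b:H\ot N_k\to N_l$ of $N$, and precompose the intertwining equation for $M_i\cdot b$ with $c_{M_i,H}\ot1$. By \eqref{pass} the result is
\[
\bigl(1\ot(s_l\circ(b\ot1))\bigr)\circ(u_i\bx1)=\bigl(1\ot((b\ot1)\circ(1_H\ot s_k))\bigr)\circ(u_i\bx1).
\]
Uniqueness in $(*)$ gives $s_l\circ(b\ot1)=(b\ot1)\circ(1_H\ot s_k)$. So $(*)$ for $v$ gives $s_k=(1\ot f)\circ(v_k\ot1)$ for a unique $f:E'\ot E\to X$. That is,
\[
t_{ik}=f[(1\bx v_k)(u_i\bx1)]=(f\circ c_{E,E'})[u_i\bx v_k]
\]
for exactly one $f$, and $c_{E,E'}$ is invertible.
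\end{proof}

\end{document}
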